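# Optimal query complexity of black-box alpha-divergence minimisation over mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, how many evaluations of an unnormalised density are needed to fit a mixture to it in $\alpha$-divergence. Let $\alpha\in(0,1)$. For any $J$ components on any space and any integrable target, $\widetilde O(J\varepsilon^{-1/\alpha})$ evaluations give a mixture whose divergence is within a factor $1+\varepsilon$ of the optimum, up to an additive error that enters the cost only through its logarithm. We prove a matching lower bound. The minimax additive error after $N$ evaluations is $(J/N)^\alpha$, and a polynomial-time algorithm attains it. This rate becomes $J/N$ when the importance weights of the optimal mixture are bounded, without smoothness or strong convexity. For $\alpha\notin(0,1)$, which includes both Kullback–Leibler divergences, no rate holds uniformly over targets. The upper bounds extend to arbitrary mixing measures through low-rank approximation of the kernel.

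## 1 Introduction

In most Bayesian models the posterior density is available only through pointwise evaluations of an unnormalised function $p$, and these evaluations often dominate the cost of inference. Variational Inference uses them to select an approximation from a tractable family. Daudel, Douc and Portier [1] proposed to search among the mixtures
$$\mu k(y)=\int_{\mathsf T}\mu(\mathrm d\theta)\,k(\theta,y),$$
over which the $\alpha$-divergence to $p$ is convex.

The guarantees known for this problem and its relatives are of three kinds. (i) With exact integrals, the $(\alpha,\Gamma)$-descent is monotone and, for bounded gradients, has instances with an $O(1/N)$ rate [1]. Convergence for finite mixtures and updates of the components are treated in [2, 3]. (ii) With Monte Carlo integrals, Entropic Mirror Descent has an $O(1/\sqrt N)$ rate [1, Theorem 5]. This needs a second-moment condition, uniform in $\mu$, which involves both $p$ and the ratios $k(\theta,y)^2/k(\theta',y)$. (iii) Over exponential families, stochastic algorithms are known to approach stationarity [4].

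Whether the stochastic rate can be improved without smoothness or strong convexity is left open in [1], as is the choice of $\alpha$. We address the question behind both: how many evaluations of $p$ does $\alpha$-divergence minimisation require?

The closest results concern regression with few label queries, for least squares [5] and for $\ell_p$ and Huber-type losses [6]. There the loss is a known function of the residual. Here its curvature is proportional to $p^{1-\alpha}$, which is unknown and may vanish or be unbounded. We borrow clipped importance weights from [7], and defensive sampling and mixture control variates from [8, 9]. The multiscale covering argument and the use of log-concave measures to build a sampler follow [10, 11], which develop ideas of [12, 13].

The rest of the paper has four parts.

- Section 2 states the problem and describes the objective around its minimiser.
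- Section 3 introduces a clipped estimator of the objective. It yields a polynomial-time algorithm with rate $(J/N)^\alpha$ for every target, and $J/N$ under bounded weights (Theorem 1).
- Section 4 contains our main result (Theorem 2), in which the error is proportional to the divergence of the best mixture. It also treats unknown normalising constants and general mixing measures.
- Section 5 shows that these bounds are optimal (Theorem 3) and that the restriction to $\alpha\in(0,1)$ is necessary.

## 2 Formulation of the optimisation problem

### 2.1 The $\alpha$-divergence

Let $(\mathsf Y,\mathcal Y,\nu)$ be a $\sigma$-finite measure space. Integrals over $\mathsf Y$ are taken against $\nu$. The target is any measurable $p\geq0$ with $0<Z:=\int p<\infty$. Except in Proposition 3, we fix $\alpha\in(0,1)$ and put $\beta=1-\alpha$. For an integrable $q\geq0$, define
$$\Psi(q)=\int\varphi(q,p),\qquad \varphi(u,v)=\alpha u+\beta v-u^\alpha v^\beta .$$
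This is $\alpha\beta$ times the objective $\Psi_\alpha$ of [1]. It is convex, and it is continuous in $L^1$ by Hölder's inequality.

The symbols $\lesssim$, $\asymp$, $c$ and $C$ refer to positive constants that depend only on $\alpha$. Writing $\varrho(u,v)=(\sqrt u-\sqrt v)^2$, we have
$$\varphi(u,v)\asymp\varrho(u,v)\asymp\frac{(u-v)^2}{u+v},\qquad \varrho(u,v)\leq2\varrho(u,x)+2\varrho(x,v).\tag{1}$$
Indeed, the ratios of the first three quantities extend to positive continuous functions of $u/(u+v)\in[0,1]$.

### 2.2 Black-box minimisation over a convex family

Our only standing assumption concerns the variational family.

**(A1)** The set $\mathcal Q\subset L^1(\nu)$ is non-empty, compact and convex. It spans a space of dimension between $1$ and $J$, and every $q\in\mathcal Q$ satisfies $q\geq0$ and $\int q\leq1$.

The main example is the set of mixtures of $J$ probability densities $k_1,\dots,k_J$.

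By Auerbach's lemma, the span of $\mathcal Q$ has a basis of unit vectors whose coordinate functionals have norm one. We fix versions of these vectors and discard a null set, so that $q(y)$ is linear in $q$ and non-negative on $\mathcal Q$ for every $y$. The average $m_0$ of their absolute values is a probability density, and
$$|h|\leq J\|h\|_1\,m_0\quad\text{for all }h\in\operatorname{span}\mathcal Q.\tag{2}$$

An *algorithm* knows $\mathcal Q$ and may be randomised. It learns about $p$ only through *queries*, that is, evaluations at adaptively chosen points. We fix a minimiser $q^\star$ of $\Psi$ on $\mathcal Q$ and write
$$\Psi^\star=\Psi(q^\star),\qquad \mathcal E(q)=\Psi(q)-\Psi^\star.$$
We also set $w=(p/q^\star)^\beta$ on $\{q^\star>0\}$ and $w=0$ elsewhere.

**Lemma 1.** *Assume (A1). There is $C_0\geq1$, depending only on $\alpha$, such that the following assertions hold for all $q,q'\in\mathcal Q$.*

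*(i) We have $q=0$ a.e. on $\{q^\star=0<p\}$, and $\int w\,\varrho(q,q^\star)\lesssim\mathcal E(q)$.*

*(ii) We have $\mathcal E(q)\leq C_0\big[\mathcal E\big(\tfrac{q+q'}2\big)+\mathcal E(q')\big]$.*

*Proof.* For $u\in(0,1)$, the function
$$u^{-1}\big[(1-u)\varphi(q^\star,p)+u\varphi(q,p)-\varphi((1-u)q^\star+uq,p)\big]$$
is non-negative and has integral at most $\mathcal E(q)$. As $u\to0$, it tends to $+\infty$ on $\{q^\star=0<pq\}$ and to $w\varphi(q,q^\star)$ elsewhere. By Fatou's lemma the former set is null and $\int w\varphi(q,q^\star)\leq\mathcal E(q)$. With (1), this gives (i).

It follows that
$$\Lambda(q):=\mathcal E(q)-\int w\varphi(q,q^\star)=\alpha\int(1-w)(q-q^\star)$$
is affine and non-negative on $\mathcal Q$. Put $\bar q=(q+q')/2$. Then $\Lambda(q)\leq2\Lambda(\bar q)\leq2\mathcal E(\bar q)$. By (1), $\varrho(q,q')\lesssim\varrho(\bar q,q')$, and hence $\varphi(q,q^\star)\lesssim\varrho(\bar q,q^\star)+\varrho(q',q^\star)$. Integrating against $w$ and using (i) proves (ii). ∎

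## 3 The clipped descent

### 3.1 An estimator of the objective

Importance sampling estimates of $\Psi$ may have infinite variance. We therefore choose a level $W$ and set
$$a(u,v)=\min(u^\alpha v^\beta,Wu),\qquad \varphi_W(u,v)=\alpha u+\beta v-a(u,v),\qquad\Psi_W(q)=\int\varphi_W(q,p).$$
This clips the ratio of $p$ to the *candidate* $q$, rather than to the sampler, and it keeps the objective convex. Its cost is measured, for $H\geq1$, by
$$\tau(H)=H^{-\alpha}\int_{\{p>4Hq^\star\}}p.$$
Since $p\leq4\varrho(q^\star,p)$ on $\{p>4q^\star\}$, we have
$$\tau(H)\lesssim H^{-\alpha}\min(Z,\Psi^\star),\qquad\text{and}\qquad\tau(H)=0\ \text{ if }p\leq Hq^\star.\tag{3}$$

**Lemma 2.** *Assume (A1). There is a constant $c_\alpha\geq4^\beta$ such that, for all $H\geq1$, $q\in\mathcal Q$ and $W=c_\alpha H^\beta$,*
$$0\leq\Psi_W(q)-\Psi(q)\leq\tau(H)+\mathcal E(q)/(100C_0).$$

*Proof.* Let $\kappa\in(0,1/4]$ and $W=(4H/\kappa)^\beta$. The difference is non-negative and at most the integral of $q^\alpha p^\beta$ over $\{p>4Hq/\kappa\}$. On the part of this set where $q\geq\kappa q^\star$, we have $p>4Hq^\star$ and $q^\alpha p^\beta\leq H^{-\alpha}p$. Where $q<\kappa q^\star$, we have $q^\alpha p^\beta\leq\kappa^\alpha wq^\star\leq4\kappa^\alpha w\varrho(q,q^\star)$. We conclude by Lemma 1(i), taking $\kappa$ small. ∎

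From now on $W=c_\alpha H^\beta$. Given $q_0\in\mathcal Q$, a set $\mathsf A\in\mathcal Y$ and independent samples $Y_1,\dots,Y_M$ from a density $m$, define
$$\widehat G(q)=\alpha\int_{\mathsf A^c}(q-q_0)+\frac1M\sum_{i=1}^Mf_q(Y_i),\qquad f_q=\frac{\alpha\mathbf 1_{\mathsf A}(q-q_0)-a(q,p)+a(q_0,p)}m.\tag{4}$$
The function $\widehat G$ is convex, costs $M$ queries and estimates $\Psi_W(q)-\Psi_W(q_0)$. On $\mathsf A$ the whole loss is sampled, which is accurate where $p$ is close to $q$. Off $\mathsf A$ its linear part is integrated exactly, which is accurate where $p$ is small.

To control $\widehat G$ uniformly, let $t_{\max}$ be the smallest power of two exceeding $J$, and let $\mathcal T=\{1,2,4,\dots,t_{\max}\}$.

**Definition 1.** A measurable function $s\geq0$ is an *envelope* of $U\subset\mathcal Q$ if, for all $y_1,\dots,y_M\in\mathsf Y$ and $t\in\mathcal T$, the set $U$ can be partitioned into $N_t$ cells such that

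- $\log N_t\leq4(J/t)\log(2J)$, and $N_{t_{\max}}=1$;
- $\varrho(q(y_i),q'(y_i))\leq t\,s(y_i)$ for all $i$, whenever $q$ and $q'$ share a cell.

Large variations are thus allowed, provided they have low entropy. This balance is what makes our bounds linear in $J$.

**Proposition 1.** *Assume (A1). Let $q_0\in U\subset\mathcal Q$, with $\mathcal E\leq\Delta$ on $U$, and let $s$ be an envelope of $U$. Let $\varepsilon\in(0,1]$, and suppose that $\mathsf A=\emptyset$ or $\varepsilon\Psi^\star\leq\Delta$. Let $B>0$ satisfy*
$$Ws\leq\varepsilon Bm\ \text{ on }\mathsf A,\qquad W(q_0+s)\leq Bm\ \text{ on }\mathsf A^c.\tag{5}$$
*Then, with $L_1=\log(4JM)+\log_+(W/B)$ and $x=L_1^3JB/M$,*
$$\mathbb E\sup_{q\in U}\big|\widehat G(q)-\Psi_W(q)+\Psi_W(q_0)\big|\lesssim\sqrt{x\Delta}+x.$$

The proof is given in Appendix A.1.

### 3.2 Mixture models

Let $\mathcal Q$ be the set of mixtures of $k_1,\dots,k_J$, and let $\bar k=J^{-1}\sum_jk_j$.

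> **Algorithm 1: Clipped descent.** Start from any $q_1\in\mathcal Q$. For $n=1,\dots,T$:
>
> 1. *Sampling step.* Draw $M$ independent points from $m=(q_n+\bar k)/2$.
> 2. *Estimation step.* Form $\widehat G$ as in (4), with $q_0=q_n$ and $\mathsf A=\emptyset$.
> 3. *Iteration step.* Let $q_{n+1}$ minimise $\widehat G$ over $\mathcal Q$ to within $1/M$.

The integral in (4) vanishes here. Each iteration therefore only samples and evaluates the components, queries $p$, and solves an explicit convex programme in $J$ variables.

**Theorem 1.** *Suppose that $Z\leq1$. Let $H\geq1$, $M\geq2$ and $T=\lceil\log_2M\rceil$, and suppose that the number of queries $N=MT$ is at least $J$. Then, with probability at least $0.9$,*
$$\mathcal E(q_{T+1})\lesssim\frac{H^\beta J\log^6N}N+\tau(H).$$
*In particular, the following assertions hold.*

*(i) For every target, the choice $H=N/J$ gives $\mathcal E(q_{T+1})\lesssim(J/N)^\alpha\log^6N$.*

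*(ii) If $p\leq Hq^\star$, then $\mathcal E(q_{T+1})\lesssim H^\beta J\log^6N/N$.*

The proof is given in Appendix A.2. For finite mixtures, assertion (ii) is the $O(1/N)$ rate sought in [1], up to logarithms, and its hypothesis involves the optimal mixture only. Assertion (i) already improves on $N^{-1/2}$ when $\alpha>1/2$. The dimension of $\mathsf Y$ plays no part.

Theorem 1 has two weaknesses. It is informative only when $p$ has been scaled so that $Z$ is of order one, and it gains nothing when the family fits the target well. We now remove both.

## 4 The localised descent

### 4.1 Choice of the sampler

We shall maintain a convex set $V$ of plausible minimisers. By Lemma 1, a set of near-minimisers is small in the Hellinger distance weighted by $w$, but $w$ is unknown. The next result gives a single envelope that is small for all weights at once.

**Proposition 2.** *Assume (A1). Let $V\subset\mathcal Q$ be compact and convex, and let $q_0\in V$. Then $(q_0+V)/2$ has an envelope $s$, not depending on $p$, such that for every measurable $g\geq0$,*
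$$\int gs\lesssim\log^3(4JM)\,\sup_{q\in V}\int g\,\varrho(q,q_0).$$

The proof is given in Appendix B.1. Fix $\varepsilon,\eta\in(0,1/2]$ and set
$$\Delta_1=1+\big(3/(\beta\varepsilon)\big)^{\beta/\alpha},\qquad\Delta_{n+1}=\tfrac34\Delta_n.$$
Let $T$ be the first integer with $\Delta_{T+1}<\eta$.

> **Algorithm 2: Localised descent.** Start from $V_1=\mathcal Q$ and any $q_1\in\mathcal Q$. For $n=1,\dots,T$:
>
> 1. *Design step.* Let $s$ be the envelope of $U_n=(q_n+V_n)/2$ from Proposition 2, and let $\mathsf A=\{s\leq\varepsilon q_n\}$.
> 2. *Sampling step.* Draw $M$ independent points from $m\propto s\mathbf 1_{\mathsf A}+\varepsilon(q_n+s)\mathbf 1_{\mathsf A^c}$.
> 3. *Estimation step.* Form $\widehat G$ as in (4), with $q_0=q_n$.
> 4. *Iteration step.* Let $q_{n+1}$ minimise $\widehat G$ over $U_n$, and set
> $$V_{n+1}=\{q\in V_n:\widehat G((q+q_n)/2)\leq\Delta_n/8\}.$$
>
> Output $\hat q=q_{T+1}$. If some $V_n$ is a singleton, stop and output its element.

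### 4.2 Convergence

**Theorem 2.** *Assume (A1). Let $H\geq1$, $L=\log(JH/(\varepsilon\eta))$ and $M=\lceil CJH^\beta L^8/\varepsilon\rceil$, with $C$ large enough. Then Algorithm 2 makes $\lesssim JH^\beta L^9/\varepsilon$ queries and, for every target, with probability at least $0.95$,*
$$\mathcal E(\hat q)\lesssim\varepsilon\Psi^\star+\tau(H)+\eta.$$
*Consequently, the guarantee*
$$\Psi(\hat q)\leq(1+\varepsilon)\Psi^\star+\eta\tag{6}$$
*can be achieved with probability at least $0.95$ using*

*(i) $\lesssim J\varepsilon^{-1/\alpha}\log^9(J/(\varepsilon\eta))$ queries, for every target;*

*(ii) $\lesssim JH^\beta\varepsilon^{-1}L^9$ queries, if $p\leq Hq^\star$.*

The proof is given in Appendix B.2. The algorithm knows neither $Z$ nor $\Psi^\star$. The theorem counts queries only: we do not claim that the Design step can be carried out in polynomial time.

**Unknown normalising constants.** For a probability density $q$, the value $\Psi(q)$ also reflects the mismatch between $Z$ and $1$. A criterion free of this effect is
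$$D(q)=1-\Big(\int q^\alpha(p/Z)^\beta\Big)^{1/\beta}=1-e^{-R_\alpha(q\,\|\,p/Z)},$$
where $R_\alpha$ is the Rényi divergence to the posterior.

**Corollary 1.** *Assume (A1), and suppose that $\mathcal Q$ consists of probability densities. With no information on $Z$ and $\lesssim J\varepsilon^{-1/\alpha}\log^9(J/(\varepsilon\eta))$ queries, one can find $\hat q\in\mathcal Q$ such that, with probability at least $0.9$,*
$$D(\hat q)\leq(1+\varepsilon)\min_{\mathcal Q}D+\eta.$$

The proof is given in Appendix B.3.

**General mixing measures.** Let $k$ be any Markov kernel density on $\mathsf T\times\mathsf Y$. Let $J(\xi)$ be the least dimension spanned by the sections $\tilde k(\theta,\cdot)$ of a Markov kernel density $\tilde k$ with $\sup_\theta\|k(\theta,\cdot)-\tilde k(\theta,\cdot)\|_1\leq\xi$.

**Corollary 2.** *Suppose that $J=J(\eta^{1/\alpha})$ is finite. With the number of queries in Corollary 1, one can find a finitely supported probability measure $\hat\mu$ such that, with probability at least $0.9$,*
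$$D(\hat\mu k)\leq(1+\varepsilon)\inf_{\mu}D(\mu k)+C\eta,$$
*where the infimum is over all probability measures on $\mathsf T$.*

*Proof.* Apply Corollary 1 to the closed convex hull of the sections of $\tilde k$, which contains every $\mu\tilde k$. Then choose a finitely supported $\hat\mu$ with $\|\hat\mu\tilde k-\hat q\|_1\leq\eta^{1/\alpha}$. Hölder's inequality gives $|D(q)-D(q')|\leq\beta^{-1}\|q-q'\|_1^\alpha$, and the claim follows. ∎

**Example 1 (Gaussian kernel).** Let $k(\theta,\cdot)$ be the $\mathcal N(\theta,I_d)$ density, with $\|\theta\|\leq r$. Replace its factor $e^{\theta\cdot y}$ by the Taylor polynomial of even degree $\ell\geq11r^2$, which is positive. The $j$-th absolute moment of a standard normal variable is at most $\sqrt{j!}$. The $L^1$ error is therefore at most $\sum_{j>\ell}r^j/\sqrt{j!}\leq2^{-\ell}$, and normalising at most doubles it. Hence
$$J(\xi)\leq\binom{\ell+d}d\quad\text{with}\quad\ell=O\big(r^2+\log(2/\xi)\big).$$
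For fixed $d$ and $r$, the infinite-dimensional problem is thus solved with $O(\varepsilon^{-1/\alpha}\log^{d+9}(1/(\varepsilon\eta)))$ queries, whatever the target.

## 5 Lower bounds

The results of this section apply to all adaptive randomised algorithms, with unlimited computation. The family $\mathcal Q$ is the set of mixtures of the given densities.

**Theorem 3.** *There is $c>0$ with the following property. Let $J\geq2$ be even, $H\geq1$, $\varepsilon\in(0,H^{-\alpha}]$ and $\delta\in(0,1/2]$. There exist $J$ densities on a finite space such that, for every algorithm making $N\leq cJH^\beta/\varepsilon$ queries, some target satisfies*
$$\tfrac12\leq Z\leq1,\qquad p\leq c^{-1}Hq^\star,\qquad\Psi^\star\leq\delta,\qquad\mathbb P\big(\mathcal E(\hat q)\geq c\varepsilon\delta\big)\geq\tfrac14.$$

The proof is given in Appendix C. Taking $H=\varepsilon^{-1/\alpha}$ and rescaling $\varepsilon$ shows that (6) requires $\gtrsim J\varepsilon^{-1/\alpha}$ queries for small $\varepsilon$ and $\eta\leq\varepsilon\delta$. This remains true under the promise $\Psi^\star\leq\delta$, however small $\delta$ is. Taking $\delta=1/2$ shows that both rates in Theorem 1 are optimal up to logarithms.

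We finally consider the other values of $\alpha$. For probability densities, the $\alpha$-divergence is $(\int q^\alpha p^{1-\alpha}-1)/(\alpha(\alpha-1))$, with limits $KL(p\|q)$ at $\alpha=0$ and $KL(q\|p)$ at $\alpha=1$.

**Proposition 3.** *Let $\alpha\notin(0,1)$ and $N\geq1$. There exist two densities on a finite space with the following property. For every algorithm making $N$ queries, there is a normalised target for which the optimal divergence is finite and, with probability at least $1/4$, the output exceeds it by at least $c$.*

*Proof.* Let $k_1,k_2$ be uniform on two disjoint blocks of $4N$ points, and let $y^\circ$ be uniform on their union. If $\alpha\geq1$, let $p$ be uniform on all points except $y^\circ$. If $\alpha\leq0$, let $p$ be the point mass at $y^\circ$.

Run the algorithm with the answers it would receive if it never queried $y^\circ$. This run is independent of $y^\circ$, and it equals the true run with probability at least $7/8$. Let $\lambda$ be the weight that the true output gives to the block of $y^\circ$. Then each of the events $\{\lambda\geq1/2\}$ and $\{\lambda\leq1/2\}$ has probability at least $3/8$.

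If $\alpha\geq1$, the divergence is infinite on the first event, while the other component has finite divergence. If $\alpha\leq0$, the divergence is $\log(4N/\lambda)$ or $((4N/\lambda)^{-\alpha}-1)/(\alpha(\alpha-1))$. On the second event it exceeds its value at $\lambda=1$ by at least $c$. Averaging yields a fixed $y^\circ$ with the stated property. ∎

**Table 1.** Worst-case orders, up to logarithmic factors.

| Setting | Error after $N$ queries ($Z\leq1$) | Queries needed for (6) |
|---|---|---|
| $\alpha\in(0,1)$, any target | $(J/N)^\alpha$, for $N\geq J$ | $J\varepsilon^{-1/\alpha}$ |
| $\alpha\in(0,1)$, $p\lesssim Hq^\star$ | $H^{1-\alpha}J/N$, for $N\geq JH$ | $H^{1-\alpha}J/\varepsilon$, for $\varepsilon\leq cH^{-\alpha}$ |
| $\alpha\notin(0,1)$ | does not tend to $0$ | infinite for $\alpha\geq1$ |

## 6 Conclusion and perspectives

For $\alpha\in(0,1)$, a mixture can be fitted to an arbitrary unnormalised target with a number of queries that is nearly linear in the number of components and independent of the ambient dimension. The price of accuracy is $\varepsilon^{-1/\alpha}$. This gives one criterion for choosing $\alpha$: the exponent improves as $\alpha$ increases to $1$, and no uniform guarantee exists at $\alpha=1$. Three questions remain.

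*Running time.* Is there a polynomial-time algorithm with the guarantee of Theorem 2?

*Constants.* We have not optimised the logarithmic factors, nor tracked the constants as $\alpha$ approaches $0$ or $1$.

*Individual kernels.* Our lower bounds are worst-case over the components. The exact complexity of a given kernel may be smaller than Corollary 2 indicates.

## References

[1] K. Daudel, R. Douc and F. Portier. Infinite-dimensional gradient-based descent for alpha-divergence minimisation. *Ann. Statist.*, 2021. arXiv:2005.10618.

[2] K. Daudel and R. Douc. Mixture weights optimisation for Alpha-Divergence Variational Inference. *NeurIPS*, 2021.

[3] K. Daudel, R. Douc and F. Roueff. Monotonic alpha-divergence minimisation for variational inference. *J. Mach. Learn. Res.*, 2023.

[4] T. Guilmeau, E. Chouzenoux and V. Elvira. Regularized Rényi divergence minimization through Bregman proximal gradient algorithms. arXiv:2211.04776.

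[5] X. Chen and E. Price. Active regression via linear-sample sparsification. *COLT*, 2019.

[6] C. Musco, C. Musco, D. Woodruff and T. Yasuda. Active linear regression for $\ell_p$ norms and beyond. *FOCS*, 2022.

[7] E. Ionides. Truncated importance sampling. *J. Comput. Graph. Statist.*, 2008.

[8] T. Hesterberg. Weighted average importance sampling and defensive mixture distributions. *Technometrics*, 1995.

[9] A. Owen and Y. Zhou. Safe and effective importance sampling. *J. Amer. Statist. Assoc.*, 2000.

[10] A. Jambulapati, J. R. Lee, Y. P. Liu and A. Sidford. Sparsifying sums of norms. *FOCS*, 2023.

[11] A. Jambulapati, J. R. Lee, Y. P. Liu and A. Sidford. Sparsifying generalized linear models. *STOC*, 2024.

[12] J. Bourgain, J. Lindenstrauss and V. Milman. Approximation of zonoids by zonotopes. *Acta Math.*, 1989.

[13] M. Rudelson. Random vectors in the isotropic position. *J. Funct. Anal.*, 1999.

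[14] J. Kiefer and J. Wolfowitz. The equivalence of two extremum problems. *Canad. J. Math.*, 1960.

## Appendix A

### A.1 Proof of Proposition 1

We start with three properties of the clipped loss.

**Lemma 3.** *Let $W\geq4^\beta$ and $u,u',v\geq0$. Then*

*(i) $|\sqrt{a(u,v)}-\sqrt{a(u',v)}|^2\leq W\varrho(u,u')$;*

*(ii) $|\sqrt{a(u,v)}-\sqrt{a(u',v)}|\leq\alpha^{-1}v^{\beta/2}|u^{\alpha/2}-u'^{\alpha/2}|$;*

*(iii) $\varphi\leq\varphi_W\lesssim\varphi$ and $|\sqrt{\varphi_W(u,v)}-\sqrt{\varphi_W(u',v)}|^2\lesssim W\varrho(u,u')$.*

*Proof.* As a function of $\sqrt u$, the map $\sqrt a$ is concave and non-decreasing, with slope at most $\sqrt W$. This gives (i). For (ii), note that $u\,\partial_ua\leq a\leq u^\alpha v^\beta$, so that $\partial_u\sqrt a\leq\frac12v^{\beta/2}u^{\alpha/2-1}$.

Clipping can be active only if $v>4u$, and then $\varphi_W\leq v\leq4\varrho(u,v)$. This proves the first part of (iii). For the second part, differentiating $\sqrt{\varphi_W}$ with respect to $\sqrt u$ reduces the claim to
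$$u(\partial_u\varphi_W)^2\lesssim W\varrho(u,v).$$
If $v\leq4u$, the left side is $\alpha^2u(1-(v/u)^\beta)^2\lesssim\varrho(u,v)$. If $v>4u$, then $|\partial_u\varphi_W|\leq\min(W,(v/u)^\beta)$, so the left side is at most $Wv\leq4W\varrho(u,v)$. ∎

*Proof of Proposition 1.* Write $P$ for expectation under $m$ and $P_M$ for the sample average. On $\{m=0\}$ we have $s=0$ by (5), so all elements of $U$ coincide there, by Definition 1 with $t=t_{\max}$. The quantity to be bounded is therefore $\mathbb E\sup_U|(P_M-P)f_q|$.

**Step 1: a variance proxy.** On $\{m>0\}$, set
$$b_q=\frac{\sqrt{a(q,p)}-\sqrt{a(q_0,p)}}{\sqrt m},\qquad r_q=\frac{\varepsilon\varphi_W(q,p)}m\mathbf 1_{\mathsf A}+b_q^2\,\mathbf 1_{\mathsf A^c}.$$
Lemma 3(ii), Lemma 1(i) and the inequality $|z^\alpha-1|\leq|z-1|$ give, almost everywhere,
$$\big|\sqrt{a(q,p)}-\sqrt{a(q^\star,p)}\big|^2\leq\alpha^{-2}w\,\varrho(q,q^\star).$$
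Hence $Pb_q^2\lesssim\mathcal E(q)+\mathcal E(q_0)$. If $\mathsf A\neq\emptyset$, we also have $\varepsilon\Psi_W(q)\lesssim\varepsilon(\Psi^\star+\Delta)\leq2\Delta$. Thus
$$Pr_q\lesssim\Delta,\qquad q\in U.\tag{7}$$

**Step 2: increments.** At any point where $m>0$ and $\varrho(q,q')\leq ts$ with $t\geq1$, we claim that
$$|f_q-f_{q'}|^2+|r_q-r_{q'}|^2\lesssim tB(r_q+r_{q'}).\tag{8}$$
On $\mathsf A$, we have $f_q-f_{q'}=(\varphi_W(q,p)-\varphi_W(q',p))/m$ and $r_q-r_{q'}=\varepsilon(f_q-f_{q'})$. Lemma 3(iii) and (5) give
$$|f_q-f_{q'}|^2\lesssim\frac{Wts}m\cdot\frac{r_q+r_{q'}}\varepsilon\leq tB(r_q+r_{q'}).$$
On $\mathsf A^c$, we have $f_q=-b_q^2-2b_q\sqrt{a(q_0,p)/m}$. By (5) and Lemma 3(i), $a(q_0,p)/m\leq B$ and $|b_q-b_{q'}|^2\leq tB$. Since $|b_q\pm b_{q'}|^2\leq2(r_q+r_{q'})$, the claim follows.

**Step 3: discretisation.** Let $\xi=\min(1,B/W)/M$. By a volume argument, $U$ has a $\xi$-net $U_0\subset U$ in $L^1$ that contains $q_0$ and satisfies $\log|U_0|\leq J\log(3/\xi)\lesssim JL_1$. We have $|f_q-f_{q'}|\leq W|q-q'|/m$. By (2), replacing $U$ by $U_0$ changes the expected supremum by at most $2WJ\xi\lesssim x$.

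**Step 4: chaining.** Condition on the sample, and put $\hat r=\max_{U_0}P_Mr_q$. Take the partitions of Definition 1 at the sample points. Choose a representative in $U_0$ for each cell that meets $U_0$, using $q_0$ at level $t_{\max}$.

Link each $q\in U_0$ to its representative at level $1$, link that point to its own representative at level $2$, and continue up to $q_0$. At level $t$ there are at most $\exp(CJL_1/t)$ distinct links, and each satisfies (8) at every sample point.

Let $\sigma_i$ be independent uniform signs. For a link $(q,q')$ at level $t$, the variable $M^{-1}\sum_i\sigma_i(f_q-f_{q'})(Y_i)$ is sub-Gaussian with variance proxy $\lesssim tB\hat r/M$. As $t\leq2J$, the expected maximum of its absolute value over these links is $\lesssim\sqrt{JL_1B\hat r/M}$. The same holds with $r$ in place of $f$.

There are $\lesssim L_1$ levels, and $f_{q_0}=0$. Symmetrisation and Jensen's inequality therefore give
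$$\mathbb E\max_{U_0}|(P_M-P)f_q|+\mathbb E\max_{U_0}|(P_M-P)(r_q-r_{q_0})|\lesssim\sqrt{x\,\mathbb E\hat r}.\tag{9}$$
We finish with the self-bounding argument of [13]. By (7) and (9), $\mathbb E\hat r\lesssim\Delta+\sqrt{x\,\mathbb E\hat r}$. Since $U_0$ is finite, $\mathbb E\hat r<\infty$, and hence $\mathbb E\hat r\lesssim\Delta+x$. Substituting in (9) completes the proof. ∎

### A.2 Proof of Theorem 1

We first check that $\bar k$ is an envelope of $\mathcal Q$, and hence of its subsets. Choose weights $(\lambda_j)$ for each mixture, and group the mixtures by the vector $(\lfloor J\lambda_j/t\rfloor)_j$. Its entries sum to at most $J/t$, so there are at most $(J+1)^{J/t}$ cells, and only one if $t>J$. Within a cell, $\varrho(q,q')\leq|q-q'|\leq t\bar k$. Condition (5) holds with $B=2W$, so that $L_1=\log(4JM)$.

For a large constant $C$, set
$$\Delta_*=32\tau(H)+CH^\beta JL_1^3T^2/M,\qquad\Delta_n=\max(2^{1-n},\Delta_*).$$
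We have $\mathcal E(q_1)\leq Z^\beta\leq\Delta_1$. Suppose that $\mathcal E(q_n)\leq\Delta_n$, and let $U=\{q\in\mathcal Q:\mathcal E(q)\leq\Delta_n\}$.

By Lemma 2, the bias of $\widehat G$ as an estimator of $\Psi-\Psi(q_n)$ is at most $\Delta_n/16$ on $U$. By Proposition 1 and Markov's inequality, its uniform deviation is at most $\Delta_n/16$ with conditional probability at least $1-1/(10T)$. In that case
$$|\widehat G(q)-\Psi(q)+\Psi(q_n)|\leq\Delta_n/8,\qquad q\in U.\tag{10}$$

If $\mathcal E(q_{n+1})>\Delta_n/2$, the segment $[q^\star,q_{n+1}]$ contains a point $q$ with $\Delta_n/2<\mathcal E(q)\leq\Delta_n$. By convexity,
$$\widehat G(q)\leq\widehat G(q^\star)+1/M\leq\widehat G(q^\star)+\Delta_n/4.$$
Then (10) gives $\mathcal E(q)\leq\Delta_n/2$, a contradiction. Hence $\mathcal E(q_{n+1})\leq\Delta_{n+1}$.

By a union bound, $\mathcal E(q_{T+1})\leq\Delta_{T+1}=\Delta_*$ with probability at least $0.9$. The stated bound follows from $M=N/T$ and $L_1,T\lesssim\log N$. Assertions (i) and (ii) follow from (3). ∎

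## Appendix B

### B.1 Proof of Proposition 2

If $V=\{q_0\}$, take $s=0$. Otherwise, equip $E=\operatorname{span}(V-q_0)$ with a Lebesgue measure. For each $y$, define $\Theta(z)=z^2/(q_0(y)+|z|)$ with $\Theta(0)=0$, leaving the dependence on $y$ implicit.

The function $\Theta$ is even and convex, and $\Theta(\lambda z)\leq\lambda^2\Theta(z)$ for $\lambda\geq1$. It is also a concave, hence subadditive, function of $z^2$. Therefore
$$\Theta(z+z')+\Theta(z-z')\leq2\Theta(z)+2\Theta(z').\tag{11}$$
Comparing denominators also gives
$$\Theta(q-q_0)\leq4\varrho(q,q_0),\qquad\varrho(q,q')\leq\Theta(q-q')\ \text{ if }q,q'\geq q_0/2.\tag{12}$$

Put $\Phi_g(h)=\int g\,\Theta(h)$. Let $\mathcal G$ be the convex set of measurable $g\geq0$ such that $\Phi_g\leq1$ on $V-q_0$. For $g\in\mathcal G$, the even convex function $\Phi_g$ is at most $1$ on the symmetric convex hull of $V-q_0$, which is a neighbourhood of $0$ in $E$. In particular $\Phi_g$ is finite on $E$.

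**Step 1: an extremal weight.** Fix $t\in\mathcal T$ and define
$$I(g)=\int_E\exp\big(-(J/t)\Phi_g(h)\big)\,\mathrm dh.$$
The preceding remark shows that $\inf_{\mathcal G}I>0$. This infimum is finite, because a small positive constant $g$ belongs to $\mathcal G$ and makes $\Phi_g$ grow at least linearly. In the spirit of optimal design [14], choose $g_t\in\mathcal G$ with $I(g_t)\leq1.1\inf_{\mathcal G}I$. Let $\pi_t$ be the even log-concave probability measure on $E$ with density proportional to $\exp(-(J/t)\Phi_{g_t})$.

Let $g\in\mathcal G$ and $v=1/(10J)$. For any weight, convexity gives $\Phi((1+v)h)\geq(1+v)\Phi(h)$. A change of variables then yields
$$\frac{I(g_t)}{1.1}\leq I\Big(\frac{g_t+vg}{1+v}\Big)\leq(1+v)^JI(g_t+vg).$$
Hence $\mathbb E_{\pi_t}\exp(-\Phi_g/(10t))\geq e^{-0.1}/1.1>0.82$, and so
$$\pi_t(\Phi_g>20t)\leq\frac{0.18}{1-e^{-2}}<\frac14.$$

Let $b_t(y)$ be the median of $|h(y)|$ under $\pi_t$. For each $y$, the event $\{|h(y)|\geq b_t(y),\ \Phi_g(h)\leq20t\}$ has probability at least $1/4$. By Tonelli's theorem,
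$$\int g\,\Theta(b_t)\leq4\,\mathbb E_{\pi_t}\big[\Phi_g\mathbf 1_{\{\Phi_g\leq20t\}}\big]\leq80t,\qquad g\in\mathcal G.\tag{13}$$

**Step 2: covering.** We use the shift argument behind the dual Sudakov inequality, as in [10, 12]. Fix $y_1,\dots,y_M$, let $\ell=\log_2(2M)$, and define
$$K=\{h\in E:|h(y_i)|\leq\ell\,b_t(y_i)\text{ for all }i\}.$$
Under $\pi_t$, the variable $h(y_i)$ is either zero or has an even log-concave density. In the latter case the survival function of $|h(y_i)|$ is log-concave, so $\pi_t(|h(y_i)|>\ell b_t(y_i))\leq2^{-\ell}$. Hence $\pi_t(K)\geq1/2$.

For $h_0\in V-q_0$, the symmetry of $K$, the arithmetic–geometric mean inequality and (11) give
$$\pi_t(h_0+K)\geq e^{-(J/t)\Phi_{g_t}(h_0)}\pi_t(K)\geq\tfrac12e^{-J/t}.$$
A maximal disjoint family of such translates thus has at most $2e^{J/t}$ members. By maximality, the corresponding translates of $2K$ cover $V-q_0$. We obtain a partition of $V$ into at most $2e^{J/t}$ cells, within each of which $|q-q'|(y_i)\leq4\ell b_t(y_i)$. Since $t\leq2J$, this number of cells meets the bound in Definition 1.

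For $t=t_{\max}$ there are at most five cells. The set $\{q(y_i):q\in V\}$ is an interval, so its length is at most $20\ell b_t(y_i)$. We merge these cells into one.

**Step 3: conclusion.** Set
$$s=400\,\ell^2\sum_{t\in\mathcal T}\frac{\Theta(b_t)}t.$$
The set $(q_0+V)/2$ lies in $V$, and its elements dominate $q_0/2$. By Step 2 and (12), $s$ is an envelope of it. By (13), $\int gs\lesssim\log^3(4JM)$ for all $g\in\mathcal G$. Homogeneity in $g$ and the first inequality in (12) finish the proof. ∎

### B.2 Proof of Theorem 2

**Step 1: preliminaries.** Whatever the samples, the sets $V_n$ are compact, convex and nested, and $q_n\in V_n$. The last property holds because $q_{n+1}\in U_n\subset V_n$, while $\widehat G$ is convex with $\widehat G(q_{n+1})\leq\widehat G(q_n)=0$.

On $\mathcal Q$ we have $\beta Z-Z^\beta\leq\Psi\leq1+\beta Z$, so that $\mathcal E\leq1+Z^\beta$. If $Z^\alpha\geq3/(\beta\varepsilon)$, then $\varepsilon\Psi^\star\geq2Z^\beta\geq1+Z^\beta$, and every output satisfies the theorem. We may therefore assume the contrary, in which case $\mathcal E\leq\Delta_1$ on $\mathcal Q$.

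Let $\Delta_*=\varepsilon\Psi^\star+32\tau(H)+\eta$, and let $n^\circ\leq T+1$ be the first index with $\Delta_{n^\circ}<\Delta_*$. We shall show that, with probability at least $0.95$, for all $n\leq n^\circ$,
$$q^\star\in V_n,\qquad\mathcal E(q_n)\leq\Delta_n,\qquad\sup_{V_n}\mathcal E\leq3C_0\Delta_n.\tag{14}$$
This suffices. If the algorithm stops while (14) holds, it outputs $q^\star$. Otherwise $\hat q\in V_{n^\circ}$, however inaccurate the later iterations are.

The case $n=1$ is clear. Assume (14) for some $n<n^\circ$.

**Step 2: the normalising constant of the sampler.** This constant is
$$S=\int\min(s,\varepsilon q_n)+\varepsilon\int_{\mathsf A^c}s.$$
Let $F=\{p>q^\star/4\}$, a set that the algorithm does not know. Then
$$S\leq\int_Fs+\varepsilon\int_{F^c}q_n+\varepsilon\int s.$$
For $q\in V_n$, Lemma 1(i) and (1) give
$$\int_F\varrho(q,q_n)\lesssim\mathcal E(q)+\mathcal E(q_n)\lesssim\Delta_n,\qquad\int\varrho(q,q_n)\lesssim\Psi(q)+\Psi(q_n)\lesssim\Delta_n/\varepsilon.$$
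We apply Proposition 2 with $g=\mathbf 1_F$ and $g=1$ to bound the first and third terms.

On $F^c$ we have $p\leq\varrho(q^\star,p)$, and thus $q_n\leq2\varrho(q^\star,p)+2\varrho(q_n,p)$. The second term is therefore $\lesssim\Delta_n$. Altogether,
$$S\lesssim\log^3(4JM)\,\Delta_n.$$

**Step 3: accuracy of the estimator.** Condition (5) holds with $B=W\max(S,\Delta_n)/\varepsilon$. Apply Proposition 1 to $U_n$, with $\Delta=3C_0\Delta_n$. Since $\Delta_n\geq\eta$, we have $L_1\leq\log(4JM/\eta)$, and
$$\frac x{\Delta_n}\lesssim\frac{JH^\beta\log^6(4JM/\eta)}{\varepsilon M}.$$
As $T\lesssim L$, the right side is an arbitrarily small multiple of $T^{-2}$ when the constant in $M$ is large enough. By Markov's inequality, the uniform deviation of $\widehat G$ on $U_n$ is at most $\Delta_n/16$ with conditional probability at least $1-1/(20T)$. By Lemma 2, its bias is at most $\tau(H)+0.03\Delta_n\leq\Delta_n/16$. On this event,
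$$|\widehat G(q)-\Psi(q)+\Psi(q_n)|\leq\Delta_n/8,\qquad q\in U_n.\tag{15}$$

**Step 4: induction.** The point $\tilde q=(q^\star+q_n)/2$ belongs to $U_n$. By convexity, $\mathcal E(\tilde q)\leq\Delta_n/2$ and $\Psi(\tilde q)\leq\Psi(q_n)$. From (15) we deduce three facts.

- We have $\widehat G(\tilde q)\leq\Delta_n/8$, so $q^\star\in V_{n+1}$.
- We have $\mathcal E(q_{n+1})\leq\mathcal E(\tilde q)+\Delta_n/4\leq\Delta_{n+1}$.
- Every $q\in V_{n+1}$ satisfies $\mathcal E((q+q_n)/2)\leq5\Delta_n/4$. Lemma 1(ii) then gives $\mathcal E(q)\leq\frac94C_0\Delta_n=3C_0\Delta_{n+1}$.

This is (14) at index $n+1$, and a union bound proves the main inequality.

To obtain (6), we divide $\varepsilon$ and $\eta$ by a constant and use (3). We take $H=\varepsilon^{-1/\alpha}$ for assertion (i), so that $H^\beta/\varepsilon=\varepsilon^{-1/\alpha}$, and the given $H$ for assertion (ii). ∎

### B.3 Proof of Corollary 1

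Let $q^\circ$ minimise $D$ on $\mathcal Q$. If $D(q^\circ)\geq1-\varepsilon/2$, then $(1+\varepsilon)D(q^\circ)\geq1$ and any output is valid. We may thus assume that
$$\int(q^\circ)^\alpha(p/Z)^\beta\geq2\kappa^\beta,\qquad\kappa:=2^{-1-1/\beta}\varepsilon.$$

We first estimate $Z$ crudely. Let $F=\{p\geq\kappa Zm_0\}$. By Hölder's inequality and (2), the set $F^c$ contributes at most $\kappa^\beta$ to the integral above, and $F$ contributes at most $(J\int_Fm_0)^\alpha$. Hence $\int_Fm_0\geq\kappa^{\beta/\alpha}/J$.

Draw $N_0=\lceil5J\kappa^{-\beta/\alpha}\rceil\lesssim J\varepsilon^{-1/\alpha}$ points from $m_0$, and put $\bar Z=\kappa^{-1}\max_ip(Y_i)/m_0(Y_i)$. The sample misses $F$ with probability at most $e^{-5}$, and $\mathbb E\bar Z\leq N_0Z/\kappa$. With probability at least $0.98$, therefore,
$$\frac\kappa{100N_0}\leq Z':=\frac Z{\bar Z}\leq1.$$

If $\bar Z=0$, output any element of $\mathcal Q$. Otherwise apply Theorem 2(i) to the target $p/\bar Z$ and the family $\{zq:z\in[0,1],\ q\in\mathcal Q\}$, which satisfies (A1). Use the additive tolerance $\eta'=\beta\eta\kappa/(100N_0)$. For this target, a direct computation gives
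$$\min_{z\geq0}\Psi(zq)=\beta Z'D(q),$$
and the minimum is attained at $z=Z'(1-D(q))\leq1$. Writing the output as $\hat z\hat q$, we obtain from (6) that
$$\beta Z'D(\hat q)\leq(1+\varepsilon)\beta Z'D(q^\circ)+\eta'.$$
Since $\eta'\leq\beta Z'\eta$ and $\log(1/\eta')\lesssim\log(J/(\varepsilon\eta))$, the result follows. ∎

## Appendix C: Proof of Theorem 3

We use Assouad's method, allowing for adaptive queries.

**Step 1: construction.** The space consists of a point $o$ of mass $1$ and of $J$ disjoint blocks $\mathsf B_j$, each made of $n_0$ points of mass $1/n_0$. Set
$$k_j=(1-\delta)\mathbf 1_{\{o\}}+\delta\mathbf 1_{\mathsf B_j},\qquad\zeta=\tfrac12\sqrt{\varepsilon H^\alpha}\leq\tfrac12.$$
Group the blocks into $J/2$ pairs. The two blocks of each pair receive opposite signs $\sigma_j$, chosen uniformly and independently across pairs. Put $p(o)=1-\delta$. Independently at each point of $\mathsf B_j$, let $p$ equal $\delta H/J$ with probability $\pi_j=(1+\zeta\sigma_j)/(2H)$, and $0$ otherwise.

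Let $\hat\pi_j$ be the fraction of $\mathsf B_j$ on which $p>0$. For the mixture $q$ with weights $x_j/J$,
$$\int q^\alpha p^\beta=1-\delta+\frac{\delta H^\beta}J\sum_jx_j^\alpha\hat\pi_j.\tag{16}$$
Minimising $\Psi$ amounts to maximising (16), and the optimum has $x_j\propto\hat\pi_j^{1/\beta}$.

Fix a small $\iota\in(0,1/2]$. For $n_0$ large enough, the event
$$\Omega_0=\{|\hat\pi_j/\pi_j-1|\leq\iota\text{ for all }j\}$$
has probability at least $0.95$. On $\Omega_0$, the blocks carry $p$-mass at most $\delta$, so $1/2\leq Z\leq1$ and $\Psi^\star\leq\delta$. The optimal $x_j$ are also of order one there, so $p\lesssim Hq^\star$.

**Step 2: the cost of a wrong ordering.** Let $x_j^\star=(1+\zeta\sigma_j)^{1/\beta}/c_1$, where $c_1\asymp1$ is chosen so that $\sum_jx_j^\star=J$. If $\hat\pi_j$ is replaced by $\pi_j$ in (16), the optimality gap at $x$ is exactly
$$\frac{\delta H^{-\alpha}c_1^\beta}{2J}\sum_j\varphi(x_j,x_j^\star).$$
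On $\Omega_0$, this differs from $\mathcal E(q)$ by at most $2\iota\delta$.

Guess the signs in each pair by declaring positive the block with the larger output weight, breaking ties by a fixed rule. If the guess for a pair $\{j,j'\}$ is wrong, then
$$\varrho(x_j,x_j^\star)+\varrho(x_{j'},x_{j'}^\star)\geq\tfrac12\varrho(x_j^\star,x_{j'}^\star)\gtrsim\zeta^2.$$
Take $\iota$ to be a small multiple of $\varepsilon$. If $\Omega_0$ holds and at least one fifth of the guesses are wrong, then $\mathcal E(\hat q)\gtrsim\delta H^{-\alpha}\zeta^2\asymp\varepsilon\delta$.

**Step 3: many guesses are wrong.** Let $\mathbb P_\sigma$ be the law of the transcript given the signs, including the internal randomness of the algorithm. Let $\sigma^{(i)}$ be $\sigma$ with pair $i$ flipped, and let $N_i$ count the queries in that pair.

A repeated query carries no information. A first query in pair $i$ compares two Bernoulli laws whose parameters lie in $[1/(4H),3/(4H)]$ and differ by $\zeta/H$. Their Kullback–Leibler divergence is at most $16\zeta^2/H$. The chain rule gives
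$$KL(\mathbb P_\sigma\|\mathbb P_{\sigma^{(i)}})\leq16\zeta^2\,\mathbb E_\sigma[N_i]/H.$$
By the inequalities of Pinsker and Jensen, the total variation distance, averaged over $\sigma$ and $i$, is at most
$$4\zeta\sqrt{N/(JH)}=2\sqrt{\varepsilon N/(JH^\beta)}\leq0.1$$
for $c$ small enough.

The expected fraction of wrong guesses is thus at least $0.45$. This fraction is therefore at least $1/5$ with probability at least $0.25/0.8>0.31$. After intersecting with $\Omega_0$, the probability still exceeds $1/4$. Averaging over the random target gives a fixed $p$ with all the stated properties. ∎
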